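\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{\bf A short proof of backward uniqueness for parabolic operators with Osgood coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Santo and Prizzi showed that backward uniqueness holds for a parabolic operator whose leading coefficients are Osgood continuous in time and $C^2$ in space. We derive their theorem from one differential inequality for a quadratic form. The proof uses neither Fourier analysis nor Carleman estimates, and it needs no regularity of the coefficients in space.
\vskip 0.3 cm\noindent
{\bf Keywords}: backward uniqueness, parabolic operators, Osgood condition, invariant cone
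\end{abstract}

\section{Introduction}

This note concerns the backward parabolic operator
\begin{equation}
L=\partial_t+\sum_{j,k=1}^n\partial_{x_j}(a_{jk}(t,x)\partial_{x_k})+\sum_{j=1}^n b_j(t,x)\partial_{x_j}+c(t,x)
\label{L}
\end{equation}
on the strip $[0,T]\times\R^n$. Its coefficients are bounded measurable functions, and $b_j$, $c$ may take complex values. The matrix $(a_{jk})$ is real and symmetric, and for some $\lambda_0\in(0,1]$ it satisfies
$$
\sum_{j,k=1}^n a_{jk}(t,x)\xi_j\xi_k\geq\lambda_0|\xi|^2\qquad(\xi\in\R^n)
$$
throughout the strip. As in \cite{DP1}, $L$ is said to have the ${\cal H}$--uniqueness property if $u=0$ is the only element of the function space ${\cal H}$ with $Lu=0$ and $u(0,\cdot)=0$.

For ${\cal H}_1=H^1([0,T],L^2(\R^n))\cap L^2([0,T],H^2(\R^n))$ this property goes back to Lions and Malgrange \cite{LM} when the $a_{jk}$ are Lipschitz continuous in $t$. Examples of Miller \cite{Mil} and Mandache \cite{Man} show that H\"older continuity is not enough. The main theorem of Del Santo and Prizzi \cite[Theorem 1]{DP1} states that a modulus of continuity in $t$ satisfying the Osgood condition suffices, if the $a_{jk}$ are $C^2$ in $x$. They also showed that the Osgood condition cannot be weakened. The assumption in $x$ was later lowered to Lipschitz continuity in \cite{DP2}. Del Santo, J\"ah and Paicu \cite{DJP} went slightly below Lipschitz continuity, for operators whose first order coefficients vanish or are H\"older continuous in $x$. Each of the uniqueness proofs in \cite{DP1,DP2,DJP} rests on a Carleman estimate, obtained through a Littlewood--Paley decomposition and commutator estimates. The last two also use paraproducts.

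Here we give an elementary proof. We integrate the elliptic part of the operator over a short time interval $[t,t+\eps(t)]$, obtaining a positive operator $S(t)$, and we differentiate
$$
Q=\langle u,(S-1)(S+1)^{-1}u\rangle
$$
along a solution. If $\eps$ solves a suitable ordinary differential equation, then $Q'\geq 2Q/\eps$. Hence a solution starting from zero stays in the cone $Q\geq0$, where $\|u\|_{L^2}^2\leq C\eps\|u\|_{H^1}^2$. The Osgood condition allows $\eps$ to be arbitrarily small on the whole of $[0,T]$, and so $u=0$. The coefficients are never differentiated in $x$, so the result holds when they are merely bounded and measurable in $x$. To our knowledge this is new.

Several ingredients come from earlier work. Smoothing the coefficients in time, on a scale tied to the frequency, is an idea of Colombini, De Giorgi and Spagnolo \cite{CDGS}, also used in \cite{DP1}. Our equation for $\eps$, rewritten for $1/\eps$, is the one satisfied by the derivative of the Carleman weight of Tarama \cite{Ta} and of \cite{DP1}. Deducing backward uniqueness from a bound on $\|u\|_{H^1}/\|u\|_{L^2}$ is classical \cite{AN,BT,Gh}. Differential inequalities for indefinite quadratic forms are known as cone conditions in the theory of inertial manifolds (see e.g. \cite{KZ}). Our contribution is the choice of the form $Q$, the Cayley transform of the time integral $S$, which removes the need for any frequency decomposition.

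Section 2 contains the statements and Section 3 the uniqueness proofs. Section 4 is independent of Section 3. It completes the picture with a short version of the known counterexample.

We write $\|\cdot\|$ for the norm of $L^2=L^2(\R^n)$ and $\|v\|_1^2=\|v\|^2+\|\nabla v\|^2$ for that of $H^1$, while $\|\cdot\|_{-1}$ is the dual norm of $H^{-1}$. The bracket $\langle\cdot,\cdot\rangle$ stands for the scalar product of $L^2$ and for its extension to $H^{-1}\times H^1$. An operator $B:H^1\to H^{-1}$ is called symmetric if $\langle Bv,w\rangle=\overline{\langle Bw,v\rangle}$ for all $v,w\in H^1$.

\section{Results and remarks}

By a modulus of continuity we mean a continuous, concave, strictly increasing function $\mu:[0,1]\to[0,1]$ vanishing at $0$. By concavity $\mu(s)/s$ is nonincreasing, and in particular $\mu(s)\geq\mu(1)s$. For an interval $I$ and a Banach space ${\cal B}$, the class $C^\mu(I,{\cal B})$ consists of the bounded functions $\varphi:I\to{\cal B}$ such that $\|\varphi(t)-\varphi(s)\|_{\cal B}\leq C\mu(|t-s|)$ for some $C$ and all $t,s\in I$ with $|t-s|<1$.

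The equation $Lu=0$ is understood in the sense of distributions. We work in the usual space of weak solutions,
$$
{\cal H}_0=H^1([0,T],H^{-1})\cap L^2([0,T],H^1)\supset{\cal H}_1 .
$$
Recall that ${\cal H}_0$ is continuously embedded in $C([0,T],L^2)$ and that $C^1([0,T],H^1)$ is dense in it \cite[Chapter 1]{LMa}. The main result is the following.

\begin{Theorem}\label{t1}
Assume that the modulus of continuity $\mu$ satisfies the Osgood condition
\begin{equation}
\int_0^1\frac{ds}{\mu(s)}=+\infty
\label{osg}
\end{equation}
and that every $a_{jk}$ belongs to $C^\mu([0,T],L^\infty(\R^n))$.

Then $L$ has the ${\cal H}_0$--uniqueness property, and hence the ${\cal H}_1$--uniqueness property.
\end{Theorem}

Theorem 1 of \cite{DP1} is the assertion about ${\cal H}_1$ under the stronger hypothesis $a_{jk}\in C^\mu([0,T],C^2_b(\R^n))$. Here and below the subscript $b$ means that the functions are bounded together with their derivatives.

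Theorem 2 of \cite{DP1}, on growing solutions, extends in the same way. Let ${\cal H}_2$ be the set of functions $u$ for which $u$, $\partial_tu$, $\partial_{x_j}u$, $\partial_{x_j}\partial_{x_k}u$ are continuous on the strip and bounded in modulus by $Ce^{C|x|}$ for some $C>0$.

\begin{Theorem}\label{t2}
The assumptions of Theorem \ref{t1} also imply the ${\cal H}_2$--uniqueness property.
\end{Theorem}

The converse statement is Theorem 3 of \cite{DP1}.

\begin{Theorem}\label{t3}
Assume that the modulus of continuity $\mu$ does not satisfy (\ref{osg}).

Then one can find $l\in C^\mu(\R)$ with values in $[1/2,3/2]$ and complex valued $u,b_1,b_2,c\in C^\infty_b(\R_t\times\R^2_x)$ such that ${\rm supp}\,u=\{t\geq0\}$ and
\begin{equation}
\partial_tu+\partial_{x_1}^2u+l(t)\partial_{x_2}^2u+b_1\partial_{x_1}u+b_2\partial_{x_2}u+cu=0 .
\label{ex}
\end{equation}
\end{Theorem}

\begin{Rem}
For this $u$, the function $e^{-\sqrt{1+|x|^2}}u$ lies in ${\cal H}_1$ and solves an equation with the same principal part and bounded lower order coefficients. Thus (\ref{osg}) is necessary in Theorem \ref{t1}.
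\end{Rem}

\begin{Rem}
The proof of Theorem \ref{t1} uses only the symmetry of the elliptic part and (\ref{A})--(\ref{eq}) below. It therefore applies unchanged when $H^1\subset L^2$ is replaced by any dense continuous embedding of Hilbert spaces. For instance, it covers the weak Dirichlet and Neumann problems on an arbitrary open set.
\end{Rem}

\section{Proofs of Theorems 1 and 2}

Define symmetric operators $A(t):H^1\to H^{-1}$ by
$$
A(t)v=v-\sum_{j,k}\partial_{x_j}(a_{jk}(t,\cdot)\partial_{x_k}v)
$$
for $t\in[0,T]$, and put $A(t)=A(T)$ for $t>T$. For a large enough constant $M$, the hypotheses give
\begin{equation}
\begin{gathered}
\lambda_0\|v\|_1^2\leq\langle A(t)v,v\rangle\leq M\|v\|_1^2,\\
\|(A(t)-A(s))v\|_{-1}\leq M\mu(|t-s|)\|v\|_1\qquad(|t-s|<1),
\end{gathered}
\label{A}
\end{equation}
and every solution $u\in{\cal H}_0$ of $Lu=0$ satisfies, for almost every $t$,
\begin{equation}
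u'=Au+f,\qquad\|f\|\leq M\|u\|_1 .
\label{eq}
\end{equation}
Here the prime denotes $\partial_t$, and $f=-\sum_jb_j\partial_{x_j}u-(c+1)u$.

Given $\gamma>0$ and $\delta\in(0,1)$, define $\eps(t)\in(0,\delta]$ for $t\in[0,T]$ by
$$
\int_{\eps(t)}^\delta\frac{ds}{\mu(s)}=\gamma(T-t).
$$
This is possible because of (\ref{osg}), which will not be used again. The function $\eps$ is $C^1$ and $\eps'=\gamma\mu(\eps)$. Set
$$
S(t)=\int_t^{t+\eps(t)}A(s)\,ds .
$$
The operator $S(t):H^1\to H^{-1}$ is symmetric, and
\begin{equation}
\lambda_0\eps\|v\|_1^2\leq\langle Sv,v\rangle\leq M\eps\|v\|_1^2 .
\label{S0}
\end{equation}
By the Lax--Milgram lemma $1+S(t)$ has a bounded inverse $R(t):H^{-1}\to H^1$. To $u\in{\cal H}_0$ we associate
$$
w=Ru,\qquad z=u-2w,\qquad Q=\langle u,z\rangle=\|u\|^2-2\langle u,Ru\rangle .
$$
The function $Q$ is real valued. Whenever $u(t)\in H^1$ we have
\begin{equation}
(1+S)z=Su-u .
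\label{key}
\end{equation}

\begin{Prop}\label{p1}
There are $\gamma>0$ and $\delta_0\in(0,1)$ with the following property. If $\delta\leq\delta_0$ and $u\in{\cal H}_0$ satisfies (\ref{eq}), then $Q$ is absolutely continuous on $[0,T]$ and
\begin{equation}
Q'\geq\frac2\eps\,Q\qquad\text{almost everywhere.}
\label{cone}
\end{equation}
\end{Prop}

We prove this in three steps.

\vskip 0.2 cm
\noindent{\it a) two estimates for $S$}
\vskip 0.2 cm
\noindent Since $\eps^{-1}S$ is the mean value of $A$ over $[t,t+\eps]$, (\ref{A}) gives
\begin{equation}
\|(A-\eps^{-1}S)v\|_{-1}\leq M\mu(\eps)\|v\|_1 .
\label{S1}
\end{equation}
Since $A$ is continuous in operator norm, $S$ is $C^1$ in operator norm, with
$$
S'=\eps'A(t+\eps)+\big(A(t+\eps)-A(t)\big).
$$
Therefore, by (\ref{A}) and $\eps'=\gamma\mu(\eps)$,
\begin{equation}
\langle S'v,v\rangle\geq(\gamma\lambda_0-M)\mu(\eps)\|v\|_1^2 .
\label{S2}
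\end{equation}

\vskip 0.2 cm
\noindent{\it b) the derivative of $Q$}
\vskip 0.2 cm
\noindent The inverse $R$ is also $C^1$, and $R'=-RS'R$. The product rule and the symmetry of $S$ yield
$$
\tfrac12Q'=\re\langle u',z\rangle+\langle S'w,w\rangle
$$
for every $u\in C^1([0,T],H^1)$. Once this identity is integrated between two times, both sides are continuous in the norm of ${\cal H}_0$. So for every $u\in{\cal H}_0$ the function $Q$ is absolutely continuous and the identity holds almost everywhere.

Pairing (\ref{key}) with $z$ gives $\langle Su,z\rangle=Q+\|z\|^2+\langle Sz,z\rangle$. We insert $u'=\eps^{-1}Su+(A-\eps^{-1}S)u+f$ in the formula for $Q'$ and find
\begin{equation}
\begin{split}
\frac12Q'-\frac1\eps Q={}&\frac1\eps\|z\|^2+\frac1\eps\langle Sz,z\rangle+\langle S'w,w\rangle\\
&+\re\langle(A-\eps^{-1}S)u,z\rangle+\re\langle f,z\rangle .
\end{split}
\label{id}
\end{equation}

\vskip 0.2 cm
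\noindent{\it c) absorbing the last two terms}
\vskip 0.2 cm
\noindent Let $X=\|z\|_1^2+\|w\|_1^2$. From $u=z+2w$ we get $\|u\|_1^2\leq5X$. Hence, by (\ref{S1}) and (\ref{eq}),
$$
|\langle(A-\eps^{-1}S)u,z\rangle|\leq3M\mu(\eps)X,\qquad
|\langle f,z\rangle|\leq\frac1{2\eps}\|z\|^2+3M^2\eps X .
$$
Recall that $\eps\leq\mu(\eps)/\mu(1)$, and put $K=3M+3M^2/\mu(1)$. Using (\ref{S0}) and (\ref{S2}) in the first line of (\ref{id}), we arrive at
\begin{equation}
\begin{split}
\frac12Q'-\frac1\eps Q\geq{}&\frac1{2\eps}\|z\|^2+(\lambda_0-K\mu(\eps))\|z\|_1^2\\
&+(\gamma\lambda_0-M-K)\mu(\eps)\|w\|_1^2 .
\end{split}
\label{fin}
\end{equation}
The right hand side is nonnegative if $\gamma\lambda_0\geq M+K$ and $K\mu(\delta_0)\leq\lambda_0$. This proves Proposition \ref{p1}.\qed

\begin{proof}[Proof of Theorem \ref{t1}]
Let $u\in{\cal H}_0$ satisfy $Lu=0$ and $u(0)=0$. Take $\gamma$ as in Proposition \ref{p1} and any $\delta\leq\delta_0$. By (\ref{cone}) the function $Q(t)\exp(-\int_0^t2\eps(s)^{-1}ds)$ is nondecreasing. It vanishes at $t=0$, so $Q\geq0$ on $[0,T]$. At any time at which $u(t)\in H^1$, pair (\ref{key}) with $u=z+2w$. Since $1+S$ is symmetric and $(1+S)w=u$, we obtain
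$$
\langle Su,u\rangle-\|u\|^2=\langle(1+S)z,z\rangle+2Q\geq0 .
$$
By (\ref{S0}) it follows that
$$
\|u(t)\|^2\leq M\delta\,\|u(t)\|_1^2 .
$$
Letting $\delta\to0$ gives $u(t)=0$ for almost every $t\in[0,T]$, and by continuity for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U\in{\cal H}_2$, with growth constant $C$, satisfy $LU=0$ and $U(0,\cdot)=0$. Put $\psi(x)=(C+1)\sqrt{1+|x|^2}$ and $u=e^{-\psi}U\in{\cal H}_0$. The equation for $u$ is obtained from that for $U$ by replacing each $\partial_{x_j}$ with $\partial_{x_j}+\partial_{x_j}\psi$. As $\nabla\psi$ is bounded, after enlarging $M$ it reads
$$
u'=Au+f+h,\qquad\|f\|\leq M\|u\|_1,\qquad\|h\|_{-1}\leq M\|u\|,
$$
where $h=-\sum_{j,k}\partial_{x_j}(a_{jk}u\,\partial_{x_k}\psi)$. Thus (\ref{fin}) holds with the extra term $\re\langle h,z\rangle$ on the right. From $u=Sw+w$ and $z=Sw-w$ we have $\|u\|^2=\|z\|^2+4\langle Sw,w\rangle$, whence
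$$
|\langle h,z\rangle|\leq\frac{\lambda_0}2\|z\|_1^2+\frac{M^2}{2\lambda_0}\Big(\|z\|^2+\frac{4M}{\mu(1)}\mu(\eps)\|w\|_1^2\Big).
$$
The right hand side of (\ref{fin}) dominates this quantity if $\gamma$ is large and $\delta_0$ is small. So (\ref{cone}) remains true, and $u=0$ follows as before.
\end{proof}

\section{Proof of Theorem 3}

The mechanism is due to Pli\'s \cite{Pl}, and the lengths $r_k$ below are those of \cite{DP1}. The example in \cite{DP1} is real valued and involves three modes on each time interval. Since (\ref{L}) allows complex lower order coefficients, we can use exponentials, and then two modes are enough.

For $k\geq1$ let $r_k=1/(k^2\mu(1/k))$. We have
$$
k^{-2}\leq r_k\leq2\int_{1/(k+1)}^{1/k}\frac{ds}{\mu(s)},
$$
so $t_k=\sum_{j\geq k}r_j$ is finite and decreases to $0$. From now on $k\geq N$, with $N$ so large that $t_N<1$. Note that
\begin{equation}
\mu(r_k)\geq\mu(1)/k .
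\label{r}
\end{equation}
This is clear if $r_k\geq1/k$. Otherwise concavity gives $\mu(r_k)\geq kr_k\mu(1/k)=1/k$. Put
$$
I_k=[t_{k+1},t_k],\qquad s_k=\frac{t-t_{k+1}}{r_k},\qquad d_k=(k+1)^4-k^4,\qquad p_k=d_kr_k\geq k .
$$
Fix real functions $g,\chi\in C^\infty([0,1])$ as follows: $g\leq-1$ on $[0,1/3]$, $g\geq1$ on $[2/3,1]$ and $g'=-1$ near $0$ and near $1$, while $\chi=0$ near $0$ and $\chi=1$ on $[1/3,1]$.

\vskip 0.2 cm
\noindent{\it a) the coefficient $l$}
\vskip 0.2 cm
\noindent Let $l=1$ outside $(0,t_N)$. On $I_k$ let
$$
l=1+\frac{d_k}{k^4}(1+g'(s_k))\quad(k\text{ even}),\qquad
l=1-\frac{d_k}{(k+1)^4}(1+g'(s_k))\quad(k\text{ odd}).
$$
Then $l=1$ near each $t_k$, and $|l-1|\leq C/k$ on $I_k$. Thus $1/2\leq l\leq3/2$ if $N$ is large. For $t,t'\in I_k$, (\ref{r}) and concavity give
$$
|l(t)-l(t')|\leq\frac{C|t-t'|}{kr_k}\leq C'\frac{\mu(r_k)}{r_k}|t-t'|\leq C'\mu(|t-t'|),
$$
with $C'$ independent of $k$. Since $l=1$ at the endpoints of every $I_k$, the same bound with $2C'$ holds for all real $t,t'$ with $|t-t'|<1$. Hence $l\in C^\mu(\R)$.

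\vskip 0.2 cm
\noindent{\it b) the solution}
\vskip 0.2 cm
\noindent Write $(y_k,l_k)=(x_1,1)$ for odd $k$ and $(y_k,l_k)=(x_2,l)$ for even $k$. If $\phi_k$ is a real primitive of $k^4l_k$, then
$$
v_k=\exp(\phi_k(t)+ik^2y_k)
$$
is annihilated by $P=\partial_t+\partial_{x_1}^2+l\partial_{x_2}^2$. The definition of $l$ says that $\phi_k'-\phi_{k+1}'=d_kg'(s_k)$ on $I_k$. So we can choose the primitives successively in such a way that $\phi_N(t_N)=0$ and
\begin{equation}
\phi_k-\phi_{k+1}=p_kg(s_k)\quad\text{on }I_k .
\label{phi}
\end{equation}
Each $\phi_k$ is increasing, so $\phi_{k+1}(t_{k+1})\leq\phi_{k+1}(t_k)\leq\phi_k(t_k)-1$. It follows that $|v_k|,|v_{k+1}|\leq e^{N-k}$ on $I_k$. Define
$$
u=\chi(s_k)v_k+\chi(1-s_k)v_{k+1}\quad\text{on }I_k,
$$
and $u=0$ for $t\leq0$. For $t\geq t_N$ define $u=\exp(\rho(t)+iN^2y_N)$, where $\rho\in C_b^\infty(\R)$ agrees with $\phi_N$ near $t_N$. Near each $t_k$ we have $u=v_k$, so $u$ is smooth for $t>0$. For every $t>0$, $u(t,\cdot)$ is a nonzero trigonometric polynomial, and therefore ${\rm supp}\,u=\{t\geq0\}$.

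\vskip 0.2 cm
\noindent{\it c) the lower order terms}
\vskip 0.2 cm
\noindent Take $c=N^4-\rho'$ for $t\geq t_N$ and $c=0$ elsewhere. Take $b_1=b_2=0$ outside $(0,t_N)$, and define them on $I_k$ by
$$
b_1\partial_{x_1}+b_2\partial_{x_2}=\frac{i\chi'(s_k)}{r_k(k+1)^2}\,\frac{v_k}{v_{k+1}}\,\partial_{y_{k+1}}-\frac{i\chi'(1-s_k)}{r_kk^2}\,\frac{v_{k+1}}{v_k}\,\partial_{y_k}.
$$
All three coefficients vanish near each $t_k$, so they are smooth for $t>0$. On $I_k$ we have
$$
Pu=r_k^{-1}\big(\chi'(s_k)v_k-\chi'(1-s_k)v_{k+1}\big).
$$
Where $\chi'(s_k)\neq0$ we have $s_k<1/3$, so $\partial_{y_{k+1}}u=i(k+1)^2v_{k+1}$ and, by (\ref{phi}), $|v_k/v_{k+1}|\leq e^{-k}$. Where $\chi'(1-s_k)\neq0$ we have $s_k>2/3$, so $\partial_{y_k}u=ik^2v_k$ and $|v_{k+1}/v_k|\leq e^{-k}$. Thus (\ref{ex}) holds on $I_k$. It holds for $t\geq t_N$ by the choice of $c$.

Finally, since $k^{-2}\leq r_k\leq1$, any fixed derivative of $u$, $b_1$ or $b_2$ (including the one of order zero) is bounded on $I_k\times\R^2$ by $e^{-k}$ times a polynomial in $k$. All these derivatives therefore tend to $0$ uniformly as $t\to0^+$. Hence $u,b_1,b_2,c\in C_b^\infty(\R\times\R^2)$ and (\ref{ex}) holds everywhere.\qed

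\end{document}
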